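# Rank rigidity without flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the higher rank rigidity theorem for manifolds without focal points. Let $P(v)$ be the orthogonal projection onto the initial values of the parallel Jacobi fields along the geodesic of $v$, and let $H$ be the divergence of $P$ with respect to $v$. On the vectors of minimal rank, $|H|^2$ is a nonconstant first integral of the geodesic flow. This forces the holonomy group to be nontransitive. The proof uses no flats, no Weyl chambers and no geometry of the boundary at infinity.

## 1. Introduction

Let $M$ be a smooth, complete, simply connected Riemannian manifold of dimension $n$, with isometry group $\Gamma$. Write $\pi:TM\to M$ for the projection, $SM$ for the unit tangent bundle, $\gamma_v$ for the geodesic with initial velocity $v$, and $g^tv=\dot\gamma_v(t)$ for the geodesic flow. Isometries act on vectors by their differentials.

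The manifold has *no focal points* if every nonzero Jacobi field $Y$ with $Y(0)=0$ has strictly increasing norm for $t>0$. This holds in nonpositive curvature. For $v\neq0$ put
$$E(v)=\{Y(0): Y\text{ is a parallel Jacobi field along }\gamma_v\}.$$
The *rank* of $M$ is $k=\min_v\dim E(v)$. A vector $v\in SM$ is *recurrent* if $\phi_jg^{t_j}v\to v$ for some $t_j\to+\infty$ and $\phi_j\in\Gamma$.

**Theorem 1** (Watkins [W]). *Let $M$ be complete, simply connected and irreducible, with no focal points and rank $k\ge2$. If the recurrent vectors are dense in $SM$, then $M$ is a symmetric space of noncompact type.*

We prove exactly this statement. We assume no curvature bound and no compact or finite volume quotient.

### Previous proofs

For finite volume manifolds of bounded nonpositive curvature, the theorem is due to Ballmann [B1] and Burns–Spatzier [BuS], who built on [BBE, BBS]. Eberlein–Heber [EH] removed the lower curvature bound and replaced finite volume by the recurrence hypothesis. The simplest proof I know in nonpositive curvature is the Ballmann–Eberlein–Heber argument in [B2, Chapter IV]. Watkins adapted it to manifolds without focal points. It has five steps.

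1. Integrate the parallel Jacobi fields to complete flats of dimension $k$.
2. Develop the angle metric on the boundary at infinity and relate it to recurrence.
3. Prove the "angle lemma", which confines short paths at infinity to the boundary of a flat.
4. Use extremal paths at infinity to construct a proper closed invariant subset of the boundary.
5. Deduce that the holonomy group is not transitive, and apply the Berger–Simons theorem.

The approach of Burns–Spatzier, and recent work on CAT(0) spaces such as [St], also rest on flats and the geometry at infinity.

### What is new

We replace steps 1–4 by an explicit formula. Let
$$\mathcal R=\{v\in TM: v\ne0,\ \dim E(v)=k\}.$$
For $v\in\mathcal R\cap T_pM$, let $P(v)$ be the orthogonal projection of $T_pM$ onto $E(v)$. The set $\mathcal R$ is open and $P$ is smooth (Lemma 4). Define
$$H=\sum_{i=1}^n(\partial_{b_i}P)\,b_i ,$$
where $(b_i)$ is any orthonormal basis of $T_pM$, and $\partial$ is the ordinary directional derivative in the vector space $T_pM$.

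**Theorem 2.** *Let $M$ be complete and simply connected, with no focal points, dense recurrent vectors, and $2\le k<n$. The function $|H|^2$ on $\mathcal R\cap SM$ is invariant under $\Gamma$ and under the geodesic flow. It is nonconstant on every nonempty fibre $\mathcal R\cap S_pM$.*

For orientation, in a symmetric space $H(v)=\sum m_\lambda\,\lambda/\langle\lambda,v\rangle$, summed over the positive roots $\lambda$ with multiplicities $m_\lambda$.

Theorem 2 comes from differentiating one elementary fact: the inner product of a Jacobi field with a parallel Jacobi field is an affine function of time. This is done in Section 3. Section 4 is a short version of step 5.

### Inputs and credits

As in [B1, EH, W], the one deep input is the following theorem.

**Berger–Simons theorem** ([Be, Si]; see also [Ol]). *If the holonomy group of a simply connected Riemannian manifold acts irreducibly on the tangent space and is not transitive on the unit sphere, then the manifold is locally symmetric.*

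Besides this and textbook material, we use three classical facts about manifolds without focal points, also used in [W]. They are stated in Section 2 and reproved in the appendix. No result of [W] is used.

First integrals were constructed in nonpositive curvature in [BBS], by means of Weyl chambers. Distributions on tangent spheres are used in other rank problems, for example in [BS]. Equation (5) below is the trace of the usual Riccati equation for a totally geodesic foliation [F]. Section 4 follows ideas of Eberlein [E2] and Ballmann [B2, §IV.6], as adapted in [W]. There an invariance argument of Bony [Bo] replaces almost everywhere differentiation.

## 2. Preliminaries

From now on $M$ has no focal points and the recurrent vectors are dense. Unit vectors $v,w$ are *asymptotic* if $d(\gamma_v(t),\gamma_w(t))$ is bounded for $t\geq 0$. The following facts are classical [E1, Es, G, OS].

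**(F1)** Each $\exp_p$ is a diffeomorphism. For distinct $v,w\in S_pM$, the distance $d(\gamma_v(t),\gamma_w(t))$ is nondecreasing and unbounded for $t\ge0$.

**(F2)** For $v\in SM$ and $q\in M$ there is a unique $V_v(q)\in S_qM$ asymptotic to $v$. It is continuous in $(v,q)$ and $C^1$ in $q$. The operator $U(v):x\mapsto-\nabla_xV_v$ on $T_{\pi v}M$ is symmetric and positive semidefinite. The Jacobi field along $\gamma_v$ with initial data $(Y(0),Y'(0))=(x,-U(v)x)$ is bounded for $t\ge0$.

**(F3)** A Jacobi field that is bounded on $\mathbb R$ is parallel.

When $v$ is fixed we write $U_\pm=U(\pm v)$. By reversing time, the initial data $(x,U_-x)$ give a Jacobi field along $\gamma_v$ that is bounded for $t\le0$.

We write elements of $T_vTM$ as pairs $(x,y)$ of horizontal and vertical components. We identify $(x,y)$ with the Jacobi field $Y$ having these initial data, so that $dg^t(Y)=(Y(t),Y'(t))$.

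If $e$ is a parallel Jacobi field and $Y$ is any Jacobi field along the same geodesic $\gamma$, then
$$\langle e,Y\rangle''=-\langle e,R(Y,\dot\gamma)\dot\gamma\rangle=-\langle R(e,\dot\gamma)\dot\gamma,Y\rangle=0. \tag{1}$$

**Lemma 3.** *For every $v\in SM$, the operators $U_\pm$ take values in $E(v)^\perp$, and $G=U_++U_-$ is positive definite on $E(v)^\perp$.*

*Proof.* Let $Y$ have initial data $(x,-U_+x)$, and let $e$ be a parallel Jacobi field. By (1), $\langle e,Y\rangle$ is affine. It is bounded for $t\ge0$, hence constant, so $\langle e(0),U_+x\rangle=0$. The same argument applies to $U_-$.

If $\langle Gx,x\rangle=0$, then $U_+x=U_-x=0$. The Jacobi field with data $(x,0)$ is then bounded on $\mathbb R$, so $x\in E(v)$ by (F3). ∎

**Lemma 4.** *The set $\mathcal R$ is open, and $P$ is smooth on it.*

*Proof.* Let $\tau_t$ be parallel transport along $\gamma_v$. Then $E(v)$ is the common kernel of the maps
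$$x\mapsto\tau_t^{-1}R(\tau_tx,g^tv)g^tv,\qquad t\in\mathbb R,$$
which depend smoothly on $v$. At a given $v_0\in\mathcal R$, finitely many values of $t$ suffice. For $v$ near $v_0$, the common kernel of these finitely many maps has dimension at most $k$. It contains $E(v)$, which has dimension at least $k$. So near $v_0$, $E$ is the kernel of a smooth bundle map of constant rank $n-k$. ∎

The set $\mathcal R$ is invariant under $\Gamma$, the geodesic flow and nonzero scalings. The projection $P$ is $\Gamma$-equivariant, is parallel along flow lines, and satisfies $P(av)=P(v)$ for $a\neq0$.

For $v\in\mathcal R$, let $\mathcal V$ be the space of Jacobi fields $Y$ along $\gamma_v$ with $Y(t)\perp E(g^tv)$ for all $t$. By (1), for each $t$ the map $Y\mapsto(Y(t),Y'(t))$ identifies $\mathcal V$ with $E(g^tv)^\perp\oplus E(g^tv)^\perp$.

**Lemma 5.** *Let $v\in\mathcal R\cap SM$, and suppose $\phi_jg^{t_j}v\to v$ with $t_j\to+\infty$ and $\phi_j\in\Gamma$. If $Y\in\mathcal V$ is bounded for $t\ge0$, then $|Y(t_j)|+|Y'(t_j)|\to0$.*

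*Proof.* The fields $Y_j(t)=\phi_jY(t+t_j)$ are Jacobi fields along geodesics converging to $\gamma_v$. They are uniformly bounded on $[-t_j,\infty)$. The Jacobi equation bounds $Y_j''$ uniformly on $[0,1]$, so the vectors $Y_j'(0)$ are bounded too.

Any subsequential limit is a Jacobi field along $\gamma_v$ that is bounded on $\mathbb R$, hence parallel. By continuity of $P$, its initial value is orthogonal to $E(v)$. So the limit is zero. ∎

## 3. The first integral

Let $\nabla_{(x,y)}P$ be the covariant derivative of $P$ along a curve in $\mathcal R$ with velocity $(x,y)\in T_vTM$. It is a symmetric operator. Differentiating $P^2=P$ shows that it maps $E$ into $E^\perp$ and $E^\perp$ into $E$.

For $w\in T_{\pi v}M$, define endomorphisms $B_w$ and $C_w$ of $T_{\pi v}M$, depending on $v$, by
$$(\nabla_{(x,y)}P)\,w=B_wx+C_wy .$$
Thus
$$C_wy=(\partial_yP)w,\qquad \operatorname{tr}C_w=\langle H,w\rangle. \tag{2}$$
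If $w\in E$, then $B_w$ and $C_w$ take values in $E^\perp$.

**Proposition 6.** *Let $v\in\mathcal R\cap SM$, and let $w(t)$ be a parallel Jacobi field along $\gamma_v$. Let $C(t)$ be the operator $C_{w(t)}$ at $g^tv$. Then:*

*(a) $C(0)$ vanishes on $E(v)$;*

*(b) $\operatorname{tr}\big(C(0)^2\big)\ge0$;*

*(c) $\operatorname{tr}C(t)$ is independent of $t$.*

*Proof.* The recurrent vectors form a dense $G_\delta$ subset of $SM$. By Baire's theorem, the vectors $v$ for which both $v$ and $-v$ are recurrent are dense. By continuity, it suffices to treat such $v$.

Let $B(t)$ be the operator $B_{w(t)}$ at $g^tv$. Choose $t_j\to+\infty$ and $\phi_j\in\Gamma$ with $\phi_jg^{t_j}v\to v$. Since $P$ is smooth and equivariant and $|w(t)|$ is constant, the sequences $B(t_j)$ and $C(t_j)$ are bounded.

*The basic identity.* Extend $w(0)$ to a smooth section $u\mapsto W_0(u)\in E(u)$ on a neighbourhood of $v$ in $TM$. Let $W_t(u)\in E(g^tu)$ be its parallel translate along $\gamma_u$. On this neighbourhood define $1$-forms
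$$\alpha_t(Y)=\langle W_t(u),Y(t)\rangle,\qquad Y\in T_uTM .$$
By (1), $\alpha_t$ is affine in $t$. Therefore **$d\alpha_t$ is affine in $t$.**

Since $Y\mapsto Y(t)$ is the differential of $u\mapsto\gamma_u(t)$ and the connection is torsion free,
$$d\alpha_t(Y,Z)=\langle\nabla_YW_t,Z(t)\rangle-\langle\nabla_ZW_t,Y(t)\rangle .$$
Differentiating $W_t=(P\circ g^t)W_t$ at $v$ shows that the $E^\perp$-component of $\nabla_YW_t$ is $B(t)Y(t)+C(t)Y'(t)$. Hence, whenever $Y(t)$ and $Z(t)$ are orthogonal to $E(g^tv)$,
$$d\alpha_t(Y,Z)=\langle BY+CY',Z\rangle(t)-\langle BZ+CZ',Y\rangle(t). \tag{3}$$
All three claims follow from this identity.

(a) Let $e$ be a parallel Jacobi field, and consider the Jacobi fields $Y_s(t)=(t-s)e(t)$. For $z\in E(v)^\perp$, let $Z\in\mathcal V$ have initial data $(z,-U_+z)$. Since $Y_s(s)=0$, identity (3) gives
$$d\alpha_s(Y_s,Z)=\langle C(s)e(s),Z(s)\rangle .$$
The left side is a polynomial in $s$. By Lemma 5, the right side tends to $0$ along $s=t_j$. So both sides vanish identically. At $s=0$ this says that $C(0)e(0)$ is orthogonal to $E(v)^\perp$. It also lies in $E(v)^\perp$, so it is zero.

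(b) Let $Y,Z\in\mathcal V$ have initial data $(x,-U_+x)$ and $(z,-U_+z)$, with $x,z\in E(v)^\perp$. By (3) and Lemma 5, the affine function $d\alpha_t(Y,Z)$ tends to $0$ along $t_j$. So it vanishes identically. At $t=0$, writing $B=B(0)$ and $C=C(0)$, this says that $B-CU_+$ is symmetric on $E(v)^\perp$.

Since $-v$ is recurrent, the same argument in negative time shows that $B+CU_-$ is symmetric on $E(v)^\perp$. Subtracting, $CG$ is symmetric there. By Lemma 3, the restriction of $C$ to $E(v)^\perp$ is conjugate to the symmetric operator
$$G^{-1/2}CG^{1/2}=G^{-1/2}(CG)G^{-1/2}.$$
Together with (a), this shows that $C$ has real eigenvalues, which gives (b).

(c) The Wronskian $\omega(Y,Z)=\langle Y',Z\rangle-\langle Y,Z'\rangle$ is independent of time and nondegenerate on $\mathcal V$. Define $A_t\in\operatorname{End}\mathcal V$ by $d\alpha_t(Y,Z)=\omega(A_tY,Z)$. Then $A_t$ is affine in $t$. Regard $B(t)$ and $C(t)$ as operators on $E(g^tv)^\perp$. In the coordinates $(Y(t),Y'(t))$, identity (3) reads
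$$A_t=\begin{pmatrix}C(t)^{T}&0\\ B(t)-B(t)^{T}&C(t)\end{pmatrix}.$$
So $\operatorname{tr}C(t)=\frac12\operatorname{tr}A_t$ is affine in $t$. It is bounded along $t_j$, hence constant. ∎

**Proof of Theorem 2.** By Proposition 6(a), $(\partial_eP)w=0$ for all $e,w\in E(v)$. The operator $\partial_eP$ is symmetric and maps $E^\perp$ into $E$, so it follows that
$$\partial_eP=0\qquad\text{for } e\in E(v). \tag{4}$$
By scaling, this holds at every $v\in\mathcal R$.

*Invariance.* Compute $H$ in a basis adapted to $E\oplus E^\perp$. The terms with $b_i\in E$ vanish by (4), and the other terms lie in $E$. So $H(v)\in E(v)$. By (2) and Proposition 6(c), $H(g^tv)$ has constant inner product with each parallel Jacobi field. Hence $|H|^2$ is flow invariant. It is $\Gamma$-invariant because $P$ is equivariant.

*Nonconstancy.* We now work in a single tangent space $T_pM$. Fix a unit vector $v\in\mathcal R\cap T_pM$ and $e\in E(v)$. By (4), $dP_u(P(u)e)=0$ for all $u\in T_pM$ near $v$. Differentiating at $u=v$ in a direction $y$ gives
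$$\partial_e\partial_yP=-\partial_{C_ey}P .$$
Applied to a fixed vector $w$, this says $\partial_eC_w=-C_wC_e$. Taking traces,
$$\langle\partial_eH,w\rangle=-\operatorname{tr}(C_wC_e). \tag{5}$$

Put $m=n-k>0$. Differentiating $P(u)u=u$ gives $C_v=I-P$, so $\langle H(v),v\rangle=m$. Write $H(v)=mv+h$, where $h\in E(v)$ and $h\perp v$. By (5), (2) and Proposition 6(b),
$$\tfrac12\,\partial_h|H|^2=-\operatorname{tr}\big((mC_v+C_h)C_h\big)=-m|h|^2-\operatorname{tr}(C_h^2)\le-m|h|^2 .$$

Suppose $|H|^2$ is constant on $\mathcal R\cap S_pM$. Since $h$ is tangent to the sphere, the inequality forces $h=0$. So $H(v)=mv$ throughout the open subset $\mathcal R\cap S_pM$ of the sphere. Since $k\ge2$, there is a unit vector $e\in E(v)$ tangent to the sphere at $v$. Then (5) and Proposition 6(b) give
$$0<m=\langle\partial_eH,e\rangle=-\operatorname{tr}(C_e^2)\le0,$$
a contradiction. ∎

## 4. Holonomy

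**Proposition 7.** *Let $O\subset SM$ be open and invariant under $\Gamma$ and the geodesic flow. Then its closure $K$ is invariant under parallel transport along every piecewise smooth curve in $M$.*

*Proof.* **Step 1: if $v\in K$ and $w$ is asymptotic to $v$, then $w\in K$.**

First suppose that $v\in O$ and that $w$ is recurrent, with $\phi_jg^{t_j}w\to w$. Put $q=\pi v$ and $a=d(q,\pi w)$. For $s>a$, let $\sigma_s$ be the unit speed geodesic running from $q$ to $\gamma_w(s)$, parametrized so that $\sigma_s(s)=\gamma_w(s)$. It passes through $q$ at a time in $[-a,a]$, so $d(\sigma_s(0),\gamma_w(0))\le2a$. By (F1), applied at $\gamma_w(s)$,
$$d(\sigma_s(t),\gamma_w(t))\le2a\qquad(0\le t\le s). \tag{6}$$

We use (6) at both ends. At $q$, it shows that every limit of the velocities of $\sigma_s$ as $s\to\infty$ is asymptotic to $w$, and hence equals $v$. So for large $j$ the velocity vectors of $\sigma_{t_j}$ lie in $O$, and so does $u_j=\phi_j\dot\sigma_{t_j}(t_j)$.

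At the other end, $u_j$ has the same footpoint as $\phi_jg^{t_j}w$. A subsequence therefore converges to some $u\in S_{\pi w}M$. By (6), $-u$ is asymptotic to $-w$. Hence $u=w$, and $w\in K$.

The general case follows from the continuity in (F2). Let $v\in O$ and let $w$ be any vector asymptotic to $v$. Choose recurrent $w_i\to w$. Then $V_{w_i}(\pi v)\in O$ for large $i$, so $w_i\in K$, and thus $w\in K$. Finally, if $v\in K$, choose $v_i\in O$ with $v_i\to v$. Then $w=\lim V_{v_i}(\pi w)\in K$.

**Step 2: horizontal directions.**

Let $v\in K$. By Step 1, applied to $O$ and to $-O$, the set $K$ contains the graphs of the vector fields $V_v$ and $-V_{-v}$. These are $C^1$ submanifolds through $v$, with tangent spaces $\{(x,-U_+x)\}$ and $\{(x,U_-x)\}$.

The sum of these spaces contains every horizontal vector $(x,0)$. Indeed, by Lemma 3 there is $y$ with $Gy=U_+x$, and then
$$(x,0)=\big(x-y,\,-U_+(x-y)\big)+(y,\,U_-y).$$

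**Step 3: parallel transport.**

Let $u(s)$ be a parallel field along a smooth curve $c$, with $u(s_0)\in K$. Since $K$ is closed, it suffices to show that $u(s)\in K$ for $s$ slightly larger than $s_0$.

Take coordinates near $c(s_0)$, and use the Euclidean metric of the induced coordinates on $TM$. Then $u'=X(s,u)$, where $X(s,z)$ is the horizontal lift at $z$ of the vector with the same coordinate components as $c'(s)$. Let $L$ be a local Lipschitz constant of $X$.

For $s$ near $s_0$, let $z$ be a point of $K$ nearest to $u(s)$, and put $\delta(s)=|u(s)-z|^2$. The vector $u(s)-z$ is orthogonal to both submanifolds through $z$ from Step 2. It is therefore orthogonal to $X(s,z)$. So the upper right derivative of the continuous function $\delta$ satisfies
$$D^+\delta\le2(u-z)\cdot X(s,u)=2(u-z)\cdot\big(X(s,u)-X(s,z)\big)\le2L\delta .$$
Since $\delta(s_0)=0$, Gronwall's inequality gives $\delta(s)=0$ for $s$ slightly larger than $s_0$. ∎

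**Proof of Theorem 1.** If $k=n$, then $M$ is Euclidean of dimension at least $2$, hence reducible. So $2\le k<n$.

By Theorem 2 there are a point $p$, vectors $v_1,v_2\in\mathcal R\cap S_pM$ and a number $c$ with
$$|H(v_1)|^2<c<|H(v_2)|^2 .$$
The set $O=\{v\in\mathcal R\cap SM:|H(v)|^2<c\}$ is open and invariant under $\Gamma$ and the flow. Its closure contains $v_1$ but not $v_2$. By Proposition 7, the holonomy group is not transitive on $S_pM$.

The holonomy group acts irreducibly, by de Rham's decomposition theorem. The Berger–Simons theorem shows that $M$ is locally symmetric. Being complete and simply connected, $M$ is symmetric. It is irreducible, nonflat and, by (F1), noncompact. Hence it is of noncompact type. ∎

## Appendix. The classical facts (F1)–(F3)

Some sources state these facts under a lower curvature bound. We include the standard arguments to show that none is needed.

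**Monotonicity in (F1).** There are no conjugate points, so each $\exp_p$ is a diffeomorphism. The absence of focal points implies that $d(p,\cdot)$ is convex. By the first variation formula, the derivative of $d(\gamma_v(t),\gamma_w(t))$ is the increase in the slope of $d(p,\cdot)$ along the segment from $\gamma_v(t)$ to $\gamma_w(t)$. So it is nonnegative.

**The operators $U$.** Fix $v\in SM$. Let $Y_r$ be the Jacobi field along $\gamma_v$ with $Y_r(0)=x$ and $Y_r(r)=0$, and put $U_r(v)x=-Y_r'(0)$. The operator $U_r$ is symmetric. Since $|Y_r|$ is nonincreasing on $[0,r]$, we have $U_r\ge0$.

The number $\langle U_rx,x\rangle$ is the minimum of the index form over fields on $[0,r]$ with end values $x$ and $0$. Let $s>r$. Extending $Y_r$ by zero gives $U_s\le U_r$. The test field $(1-t/r)Y_s$ gives
$$\langle U_rx,x\rangle\le\langle U_sx,x\rangle+r^{-2}\int_0^r|Y_s|^2\,dt\le\langle U_sx,x\rangle+|x|^2/r .$$
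So $U_r$ converges uniformly on $SM$ to a continuous symmetric $U\ge0$. The field $Y_\infty=\lim Y_r$ has initial data $(x,-U(v)x)$ and norm at most $|x|$ for $t\ge0$.

**Divergence in (F1).** Let $J$ be the Jacobi field with initial data $(0,x)$, where $x\ne0$. Evaluate the Wronskians of $Y_r$ with $J$ and with $\partial_rY_r$ at times $0$ and $r$. This gives
$$|x|^2=-\langle J(r),Y_r'(r)\rangle,\qquad-\partial_r\langle U_rx,x\rangle=|Y_r'(r)|^2\ge\frac{|x|^4}{|J(r)|^2}.$$
Since $U_r\ge0$, the integral $\int_1^\infty|J|^{-2}$ is finite. So $|J|$ increases to infinity. By Dini's theorem, this is uniform over unit vectors $v,x\in T_pM$.

Thus the differential of the radial projection $M\setminus\{p\}\to S_pM$ tends to zero at infinity. If $d(\gamma_v(t),\gamma_w(t))$ is bounded for $v,w\in S_pM$, projecting the connecting segments gives $v=w$. This completes (F1).

**(F3).** Let $Y$ be bounded on $\mathbb R$, and put $x=Y(0)$. The field $Y-Y_\infty$ vanishes at $0$ and is bounded for $t\geq0$, so it is zero. Using both time directions,
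$$Y'(0)=-U(v)x=U(-v)x.$$
Both operators are positive semidefinite, so $Y'(0)=0$. The same argument applies at every time.

**(F2).** Uniqueness of asymptotes follows from (F1). Put $V^s=-\operatorname{grad}d(\gamma_v(s),\cdot)$. Estimate (6), which uses only (F1), shows that every limit of $V^s(q)$ as $s\to\infty$ is asymptotic to $v$. So $V_v$ exists and $V^s\to V_v$ pointwise.

Let $r=d(\gamma_v(s),\cdot)$. On $(V^s)^\perp$ we have $\nabla V^s=-U_r(V^s)$. In the remaining direction, $\nabla_{V^s}V^s=0$ and $U_r(V^s)V^s=V^s/r$. Hence
$$\|\nabla V^s+U(V^s)\|\le2/r.$$
Since $U$ is continuous, $V^s\to V_v$ locally uniformly, and then locally in $C^1$. Thus $\nabla V_v=-U(V_v)\le0$.

The integral curves of $V_v$ are the geodesics asymptotic to $\gamma_v$, and the last inequality shows that its forward flow does not increase distances. So $v$ and $w$ are asymptotic exactly when $d(\gamma_v(t),\gamma_w(t))\le d(\pi v,\pi w)$ for all $t\ge0$. This is a closed condition. Together with uniqueness, it gives the continuity of $V_v(q)$ in $(v,q)$. ∎
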